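\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\sol}{{\mathfrak{Sol}}}
\newcommand{\cd}{\bar{c}}
\DeclareMathOperator{\ini}{ini}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Counting Polynomials as Integrals]{The Differential Counting Polynomial as an Iterated Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
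  Lange-Hegermann showed that differential counting polynomials without the indeterminate $\aleph_0$ decide whether two nested sets of formal power series solutions are equal.
  We give a short, self-contained proof, which reads a counting polynomial as a strictly positive integral with values in the ordered ring $\Z[\infty]$.
  We also derive the underlying decomposition of truncated solution sets into simple $\sigma$-systems from the orbits of a group of field automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that some solutions of a system of polynomial differential equations have been found, and one wants to know whether any are missing.
A natural approach is to attach a size to solution sets which drops whenever a solution is removed.

Kolchin's dimension polynomial \cite{Kolchin} is too coarse for this, since it does not see small families of exceptional solutions.
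For constructible subsets of $\C^N$, Plesken's counting polynomial $c(V)\in\Z[\infty]$ has the desired property \cite{Plesken,PleskenBaechler}.
Lange-Hegermann \cite{LH} applied it to the Taylor polynomials of formal power series solutions, order by order.
These need not form a constructible set, and he added an indeterminate $\aleph_0$ for countable exceptional sets.
His main theorem \cite[Thm.~4.3]{LH} states that the resulting differential counting polynomial is unique and decides equality of nested solution sets, provided that it does not involve $\aleph_0$.

This paper gives a simpler proof of that theorem (Theorem~\ref{thm_main}) and of the decomposition on which the definition in \cite{LH} rests (Theorem~\ref{thm_decomposition}).

The proof in \cite[\S5.2]{LH} partitions a set into pieces with uniform fibers and then transfers Plesken's proofs of \cite[Prop.~3.3, Cor.~3.4]{Plesken} to such partitions.
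We need neither these partitions nor Plesken's results.
If a function $f:\C\to\Z[\infty]$ has the constant value $\gamma$ outside a finite set $E$, put
\begin{align*}
  \int f:=(\infty-|E|)\,\gamma+\sum_{a\in E}f(a),
\end{align*}
and iterate this in several variables.
Order $\Z[\infty]$ so that $\infty$ exceeds every integer.
Then a non-negative, non-zero function visibly has a positive integral.
A counting polynomial without $\aleph_0$ turns out to be the integral of the indicator function.
Hence $c(V)-c(U)=\int\one_{V\setminus U}>0$ for $U\subsetneq V$, which is the core of the theorem.

The decomposition is obtained in \cite[\S5.3]{LH} by running a modified Thomas algorithm \cite{BGLR} on infinitely many prolongations and following the resulting systems along chains of ideals.
We observe instead that the solution set is invariant under $\Aut(\C/K)$ for a countable field $K$, and that each orbit of this group is described by one simple $\sigma$-system.

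The tools have classical models.
For $\infty=1$ the formula above is integration with respect to the Euler characteristic \cite{Viro,Schapira}, and constructing such a functional one coordinate at a time goes back to Hadwiger \cite{Hadwiger}.
The Euler characteristic of the affine line is also kept as a formal symbol in \cite{Marco}.
The description of the orbits is the familiar correspondence between generic points, prime ideals, and triangular sets \cite{Ritt}, and the uncountability of $\C$ is a standard tool for power series solutions \cite{DenefLipshitz}.
Our contribution is to apply these ideas to the axioms of \cite{LH}, where the order of $\Z[\infty]$ replaces the geometry.
Like \cite{LH}, we do not claim that a differential counting polynomial always exists, and we do not revisit its comparison with the dimension polynomial.

Sections~\ref{sect_simple} and \ref{sect_algebraic} state the two algebraic results.
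Section~\ref{sect_differential} states their differential consequences and gives an example.
All proofs are in Section~\ref{sect_proofs}.

\section{Simple \texorpdfstring{$\sigma$}{sigma}-Systems and Orbits}\label{sect_simple}

We recall the terminology of \cite[\S2]{LH}.
Order the variables of $\C[y_1,\ldots,y_N]$ by $y_1<\ldots<y_N$.
The \textbf{leader} of a non-constant polynomial $h$ is its greatest variable, and the \textbf{initial} $\ini(h)$ is its leading coefficient in that variable.
A \textbf{$\sigma$-system} $T$ consists of finitely many equations $h=0$ and at most countably many inequations $h\neq0$; its solution set is $\sol(T)\subseteq\C^N$.
It is \textbf{simple} if its polynomials are non-constant and satisfy the following two conditions.
\begin{enumerate}
  \item For each $i$, the members with leader $y_i$ are either a single equation or a (possibly empty) set of inequations.
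  \item For each member $h$, with leader $y_i$ say, and each $b\in\sol(T)$, we have $\ini(h)(b)\neq0$, and $h(b_1,\ldots,b_{i-1},y_i)$ is square-free.
\end{enumerate}

For a subfield $K\subseteq\C$, the group $\Aut(\C/K)$ of field automorphisms fixing $K$ pointwise acts on $\C^N$ coordinatewise.

\begin{proposition}\label{prop_orbits}
  If $K$ is countable, then $\Aut(\C/K)$ has countably many orbits on $\C^N$, and each of them is the solution set of a simple $\sigma$-system.
\end{proposition}

The proof is in Subsection~\ref{proof_decomposition}.

\section{Algebraic Counting Polynomials}\label{sect_algebraic}

Let $\pi_i:\C^N\to\C^i$ be the projection to the first $i$ coordinates.
For $V\subseteq\C^N$ and $x\in\C^i$ write $V_x:=\{y\in\C^{N-i}\mid(x,y)\in V\}$, where $\C^0$ is a point.
The following are the axioms of \cite[Def.~3.1, 3.3]{LH}, written as rules.

\begin{definition}\label{def_rules}
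  The relation ``$V\subseteq\C^N$ has the \textbf{counting polynomial} $p\in\Z[\aleph_0,\infty]$'' is the smallest one closed under the following rules.
  \begin{enumerate}
    \item[(1)] A finite set $V$ has $|V|$.
    \item[(2)] An affine line has $\infty$.
    \item[(3)] If $V$ has $p$, $W$ has $q$, and $V\cap W=\emptyset$, then $V\cup W$ has $p+q$.
    \item[(3$'$)] If $V$ has $p$ and $W\subseteq V$ has $q\in\Z[\infty]$, then $V\setminus W$ has $p-q$.
    \item[(4)] If $V\neq\emptyset$, $\pi_i(V)$ has $p$, and every non-empty fiber $V_x$ of $\pi_i$ has $q$, then $V$ has $pq$.
    \item[(5)] If $M\subset\C$ is countably infinite, then $\C\setminus M$ has $\infty-\aleph_0$.
  \end{enumerate}
  A set is \textbf{well-fibered} if it has a counting polynomial in $\Z[\infty]$.
\end{definition}

\begin{remark}
  In \cite{LH}, additivity is stated for constructible sets, where it must also be solved for a summand, e.g.\ to count $\C\setminus\{0\}$.
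  It is further used to add non-constructible sets \cite[Rem.~3.4]{LH}.
  Rules (3) and (3$'$) cover both uses.
  Subtraction has to be restricted: otherwise $\{0\}=(\C\setminus\Z_{\ge1})\setminus(\C\setminus\Z_{\ge0})$ would have the counting polynomial $0$, as the empty set does.
\end{remark}

A set may have several counting polynomials.
For instance, $\C\setminus\Z_{\ge1}$ has both $\infty-\aleph_0$ and $\infty-\aleph_0+1$.
This does not happen for well-fibered sets.

We make $\Z[\infty]$ an ordered ring by calling a polynomial positive if its leading coefficient is positive.

\begin{theorem}[{cf.\ \cite[Thm.~3.6]{LH}}]\label{thm_algebraic}
  A well-fibered set $V$ has exactly one counting polynomial $c(V)$ in $\Z[\aleph_0,\infty]$.
  If $U\subseteq V$ are well-fibered, then $c(U)\le c(V)$, with equality if and only if $U=V$.
\end{theorem}

The proof is in Subsection~\ref{proof_algebraic}.

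\section{The Differential Counting Polynomial}\label{sect_differential}

\subsection{Preliminaries}

We consider polynomial differential equations for unknown functions $u^{(1)},\ldots,u^{(m)}$ of $x_1,\ldots,x_n$, with meromorphic coefficients.
Fix a center $\zeta\in\C^n$.
As in \cite{LH}, the coefficients are taken to be holomorphic at $\zeta$; this can always be arranged by clearing denominators near $\zeta$.
Identify a tuple of formal power series
\begin{align*}
  u^{(j)}=\sum_{\mu\in\Z_{\ge0}^n}g^{(j)}_\mu(x-\zeta)^\mu,\qquad 1\le j\le m,
\end{align*}
with the family of its coefficients.
Let $G$ be the set of the symbols $g^{(j)}_\mu$, ordered by a fixed orderly ranking; thus symbols of smaller order $|\mu|$ come first.

An \textbf{algebraically restricted system of differential equations} $S$ consists of finitely many differential equations and finitely many equations and inequations in $\C[G]$.
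Everything below remains valid for countably many inequations.
Let $\sol_\zeta(S)\subseteq\C^G$ be the set of formal power series solutions of $S$.
Let $\sol_\zeta(S)_{\le\ell}$ be its projection to the finitely many coordinates of order at most $\ell$.

Substitute the series above into the differential equations and compare coefficients.
This shows the only property of $S$ that we use:
\begin{enumerate}
  \item[($*$)] $\sol_\zeta(S)$ is defined by countably many polynomial equations and inequations, each involving finitely many coordinates.
\end{enumerate}

\subsection{Definition of the Differential Counting Polynomial}

The definition in \cite{LH} starts from the following decomposition.

\begin{theorem}[{\cite[Thm.~4.1]{LH}}]\label{thm_decomposition}
  For every algebraically restricted system of differential equations $S$ and every $\ell\ge0$, the set $\sol_\zeta(S)_{\le\ell}$ is a countable disjoint union of solution sets of simple $\sigma$-systems in the coordinates of order at most $\ell$.
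\end{theorem}

The proof is in Subsection~\ref{proof_decomposition}.
What is counted in \cite[Def.~4.2]{LH} is the union of these solution sets, so the choice of the decomposition plays no role.

\begin{definition}\label{def_differential}
  A \textbf{counting sequence} $c(S)$ of $S$ assigns to each $\ell\ge0$ a counting polynomial $c(S)(\ell)$ of $\sol_\zeta(S)_{\le\ell}$.
  A \textbf{differential counting polynomial} $\cd(S)$ of $S$ is a formal finite sum
  \begin{align}\label{eq_shape}
    \sum_{e\in\Q[\ell]}a_e(\ell,\aleph_0)\,\infty^{e(\ell)},\qquad a_e\in\Q[\ell,\aleph_0],
  \end{align}
  whose value at every large integer $\ell$ is $c(S)(\ell)$, for some counting sequence $c(S)$.
\end{definition}

The sums \eqref{eq_shape} include all elements of the ring $\Q[\ell,\aleph_0,\infty,\infty^\ell,\ldots,\infty^{\ell^n/n!}]$ used in \cite{LH}.

\subsection{Deciding Equality of Sets}

We can now state the main theorem.

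\begin{theorem}[{\cite[Thm.~4.3]{LH}}]\label{thm_main}
  Let $S_1$ and $S_2$ be algebraically restricted systems of differential equations such that $\sol_\zeta(S_1)\subseteq\sol_\zeta(S_2)$.
  \begin{enumerate}
    \item Suppose that they have counting sequences $c(S_1)$ and $c(S_2)$ with all terms in $\Z[\infty]$.
      Then the two solution sets are equal if and only if $c(S_1)=c(S_2)$.
      Neither system has another counting sequence.
    \item Suppose that they have differential counting polynomials $\cd(S_1)$ and $\cd(S_2)$ not involving $\aleph_0$.
      Then the two solution sets are equal if and only if $\cd(S_1)=\cd(S_2)$.
      Neither system has another differential counting polynomial.
  \end{enumerate}
\end{theorem}

The proof is in Subsection~\ref{proof_main}.

\begin{example}
  Let $S_2=\{(u')^2=4u\}$, $S_1=S_2\cup\{u''=2\}$, and $\zeta=0$.
  The solutions of $S_1$ are $g_0+g_1x+x^2$ with $g_1^2=4g_0$.
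  There are two of them over each $g_0\neq0$ and one over $g_0=0$, so $\cd(S_1)=2(\infty-1)+1$.
  Differentiating the equation of $S_2$ gives $u'(u''-2)=0$, so its only further solution is $u=0$, and $\cd(S_2)=2\infty$.
  The difference $\cd(S_2)-\cd(S_1)=1$ counts this singular solution.
\end{example}

\section{Proofs}\label{sect_proofs}

\subsection{Proof of Theorem~\ref{thm_algebraic}}\label{proof_algebraic}

All functions in this subsection take values in $\Z[\infty]$ and are compared pointwise.

We define integrability on $\C^N$ by recursion on $N$.
A function on the point $\C^0$ is integrable, and its integral is its value.
For $N\ge1$, a function $f$ on $\C^N$ is \textbf{integrable} if all slices $f(a,\cdot)$, $a\in\C$, are integrable and their integrals have one common value $\gamma$ for all $a$ outside some finite set $E$.
We call $E$ an exceptional set for $f$ and put
\begin{align}\label{eq_integral}
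  \int f:=(\infty-|E|)\,\gamma+\sum_{a\in E}\int f(a,\cdot).
\end{align}
Adding a point to $E$ moves one $\gamma$ from the first term into the sum, so $\int f$ does not depend on $E$.

\begin{lemma}\label{lem_integral}
  The integral has the following properties.
  \begin{enumerate}
    \item[(a)] The integrable functions form a $\Z[\infty]$-module, on which $\int$ is linear.
    \item[(b)] If $f\ge0$ is integrable and $f\neq0$, then $\int f>0$.
    \item[(c)] Let $b$ be integrable on $\C^i$.
      For each $x\in\C^i$ let $w^x$ be integrable on $\C^{N-i}$, with an integral $q$ independent of $x$.
      Then $f(x,y):=b(x)w^x(y)$ is integrable, and $\int f=q\int b$.
    \item[(d)] Let $f_0\ge f_1\ge\ldots\ge0$ be integrable.
      If at each point $f_k$ vanishes for large $k$, then $f_k=0$ for large $k$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We prove (a), (b), and (d) by induction on $N$; they are trivial for $N=0$.

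  (a) Use one exceptional set for both summands in \eqref{eq_integral}.

  (b) Enlarge $E$ to contain a point $a$ with $f(a,\cdot)\neq0$.
  As $\infty-|E|>0$, all terms of \eqref{eq_integral} are non-negative, and the term for $a$ is positive.

  (c) Use induction on $i$.
  The case $i=0$ is (a).
  For $i\ge1$, the induction hypothesis gives $\int f(a,\cdot)=q\int b(a,\cdot)$ for all $a\in\C$; insert this into \eqref{eq_integral}.

  (d) By induction, each slice $f_k(a,\cdot)$ vanishes for large $k$.
  Let $E_k$ be an exceptional set for $f_k$.
  Since $\C$ is uncountable, there is an $a$ outside all $E_k$; choose $k$ with $f_k(a,\cdot)=0$.
  Then all slices of $f_k$ outside $E_k$ have integral $0$, so they vanish by (b).
  For $j\ge k$, the slices of $f_j$ outside $E_k$ vanish too, as $0\le f_j\le f_k$.
  The finitely many remaining slices vanish for large $j$.
\end{proof}

The next lemma interprets $\aleph_0$ by removing exceptional points one at a time.

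\begin{lemma}\label{lem_approximation}
  Let $V\subseteq\C^N$ have the counting polynomial $p(\aleph_0,\infty)$.
  Then there are integrable functions $f_0\ge f_1\ge\ldots$ on $\C^N$ such that at each point $f_k$ agrees with $\one_V$ for large $k$, and
  \begin{align*}
    \int f_k=p(k,\infty)\qquad\text{for all }k\ge0.
  \end{align*}
  If $p\in\Z[\infty]$, then $f_k=\one_V$ for all $k$.
\end{lemma}

\begin{proof}
  Any such sequence satisfies $f_k\ge\one_V\ge0$.
  If $p\in\Z[\infty]$, then $f_k-f_{k+1}\ge0$ has integral $0$, so the sequence is constant by Lemma~\ref{lem_integral}(b).
  Thus the last claim follows from the first.
  For the first claim we check that each rule of Definition~\ref{def_rules} preserves the existence of such a sequence.

  For (1) and (2) take $f_k=\one_V$ and use induction on $N$.
  A point has one slice which is a point, and the others are empty; so its integral is $1$, and that of a finite set $V$ is $|V|$.
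  For a line, either all slices are points, or one slice is a line and the others are empty.
  In both cases the integral is $\infty$.

  For (3) add the sequences of $V$ and $W$.
  For (3$'$) subtract them; the result is decreasing, because the sequence of $W$ is constant.

  For (4) let $(b_k)$ be the sequence of $\pi_i(V)$, and let $(w^x_k)$ be that of $V_x$ for $x\in\pi_i(V)$.
  For $x\notin\pi_i(V)$ let $(w^x_k)$ be the sequence of one fixed non-empty fiber.
  Put $f_k(x,y):=b_k(x)w^x_k(y)$.
  Both factors are non-negative and decreasing in $k$, and at each point their product is eventually $\one_V$.
  Lemma~\ref{lem_integral}(c) gives $\int f_k=p(k,\infty)\,q(k,\infty)$.

  For (5) list $M=\{m_1,m_2,\ldots\}$ without repetitions, and let $f_k$ be the indicator function of $\C\setminus\{m_1,\ldots,m_k\}$.
  Its integral is $\infty-k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_algebraic}]
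  Let $V$ be well-fibered.
  By Lemma~\ref{lem_approximation}, $\one_V$ is integrable.
  Let $p\in\Z[\aleph_0,\infty]$ be any counting polynomial of $V$, with sequence $(f_k)$.
  Lemma~\ref{lem_integral}(d), applied to $f_k-\one_V$, shows that $f_k=\one_V$ for large $k$.
  So $p(k,\infty)=\int\one_V$ for infinitely many $k$, and hence $p=\int\one_V$.
  This proves uniqueness.

  If $U\subseteq V$ is well-fibered as well, then $c(V)-c(U)=\int(\one_V-\one_U)$.
  By Lemma~\ref{lem_integral}(b), this is positive unless $U=V$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}\label{proof_main}

We begin with two observations.

First, if $\sol_\zeta(S_1)_{\le\ell}=\sol_\zeta(S_2)_{\le\ell}$ for all large $\ell$, then $\sol_\zeta(S_1)=\sol_\zeta(S_2)$.
Indeed, a solution of $S_2$ then agrees up to any given order with some solution of $S_1$.
So it satisfies each of the conditions ($*$) for $S_1$.

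Second, a sum \eqref{eq_shape} is determined by its values at large integers $\ell$.
Indeed, suppose that these values are zero.
For large $\ell$ the finitely many exponents $e(\ell)$ are distinct, so each $a_e(\ell,\aleph_0)$ vanishes.
Hence each $a_e$ is the zero polynomial.

The sets $\sol_\zeta(S_1)_{\le\ell}\subseteq\sol_\zeta(S_2)_{\le\ell}$ are well-fibered for all $\ell$ in case (1) and for all large $\ell$ in case (2).
For these $\ell$, Theorem~\ref{thm_algebraic} says that their counting polynomials are unique, and are equal exactly when the two sets are.
Now (1) follows from the first observation, and (2) follows from both.\qed

\subsection{Proofs of Proposition~\ref{prop_orbits} and Theorem~\ref{thm_decomposition}}\label{proof_decomposition}

We use the standard fact that an isomorphism between two countable subfields of $\C$ extends to an automorphism of $\C$.
(Transcendence bases of $\C$ over the two subfields have the same cardinality; match them and pass to algebraic closures.)

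\begin{proof}[Proof of Proposition~\ref{prop_orbits}]
  By this fact, $b$ lies in the orbit of $a\in\C^N$ if and only if $a_j\mapsto b_j$ defines a $K$-embedding $K(a_1,\ldots,a_N)\to\C$.
  Equivalently, $a$ and $b$ have the same vanishing ideal in $K[y_1,\ldots,y_N]$.
  This ring is countable and Noetherian, so it has countably many ideals, and there are countably many orbits.

  Fix $a$ and put $K_i:=K(a_1,\ldots,a_i)$.
  For each monic irreducible $h\in K_{i-1}[y_i]$, clear denominators to obtain $\tilde h\in K[y_1,\ldots,y_i]$ with leader $y_i$ such that
  \begin{align*}
    \tilde h(a_1,\ldots,a_{i-1},y_i)=\ini(\tilde h)(a)\cdot h,\qquad\ini(\tilde h)(a)\neq0.
  \end{align*}
  Define a $\sigma$-system $T$ as follows.
  If $a_i$ is algebraic over $K_{i-1}$, include the equation $\tilde h=0$ for its minimal polynomial $h$.
  Otherwise, include the inequations $\tilde h\neq0$ for all the countably many $h$.

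  Suppose that $a_j\mapsto b_j$, $j<i$, defines a $K$-embedding $\varphi:K_{i-1}\to\C$.
  Then $\ini(\tilde h)(b)=\varphi(\ini(\tilde h)(a))\neq0$, and $\tilde h(b_1,\ldots,b_{i-1},y_i)$ is a non-zero scalar multiple of $\varphi(h)$.
  The latter is square-free, as $h$ is irreducible and the characteristic is zero.
  The members of $T$ with leader $y_i$ therefore say that $b_i$ is a root of $\varphi(h)$ in the first case, and that $b_i$ is transcendental over $\varphi(K_{i-1})$ in the second.
  In both cases, this is exactly the condition for $\varphi$ to extend by $a_i\mapsto b_i$.
  By induction on $i$, the set $\sol(T)$ is the orbit of $a$, and $T$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_decomposition}]
  The coefficients of the polynomials in ($*$) generate a countable field $K$.
  The coordinatewise action of $\Aut(\C/K)$ preserves $\sol_\zeta(S)$ and commutes with truncation.
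  So $\sol_\zeta(S)_{\le\ell}$ is a union of orbits, and Proposition~\ref{prop_orbits} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGLR}
T.~B\"achler, V.~Gerdt, M.~Lange-Hegermann, and D.~Robertz.
Algorithmic Thomas decomposition of algebraic and differential systems.
\emph{J. Symbolic Comput.}, 47:1233--1266, 2012.

\bibitem{DenefLipshitz}
J.~Denef and L.~Lipshitz.
Power series solutions of algebraic differential equations.
\emph{Math. Ann.}, 267:213--238, 1984.

\bibitem{Hadwiger}
H.~Hadwiger.
Eulers Charakteristik und kombinatorische Geometrie.
\emph{J. Reine Angew. Math.}, 194:101--110, 1955.

\bibitem{Kolchin}
E.~R. Kolchin.
The notion of dimension in the theory of algebraic differential equations.
\emph{Bull. Amer. Math. Soc.}, 70:570--573, 1964.

\bibitem{LH}
M.~Lange-Hegermann.
The differential counting polynomial.
arXiv:1407.5838, 2014.

\bibitem{Marco}
M.~A. Marco-Buzun\'ariz.
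A polynomial generalization of the Euler characteristic for algebraic sets.
arXiv:1111.3538, 2011.

\bibitem{Plesken}
W.~Plesken.
Counting solutions of polynomial systems via iterated fibrations.
\emph{Arch. Math. (Basel)}, 92:44--56, 2009.

\bibitem{PleskenBaechler}
W.~Plesken and T.~B\"achler.
Counting polynomials for linear codes, hyperplane arrangements, and matroids.
\emph{Doc. Math.}, 19:285--312, 2014.

\bibitem{Ritt}
J.~F. Ritt.
\emph{Differential Algebra}.
American Mathematical Society, 1950.

\bibitem{Schapira}
P.~Schapira.
Operations on constructible functions.
\emph{J. Pure Appl. Algebra}, 72:83--93, 1991.

\bibitem{Viro}
O.~Ya. Viro.
Some integral calculus based on Euler characteristic.
In \emph{Topology and Geometry, Rohlin Seminar}, Lecture Notes in Math. 1346, pages 127--138. Springer, 1988.

\end{thebibliography}

\end{document}
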